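# A short proof of the n/4 bound on the Weisfeiler–Leman dimension, and an improvement to n/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Neuen proved that every $n$-vertex graph has Weisfeiler–Leman dimension at most $n/4+o(n)$. We give a proof whose combinatorial part takes about a page and uses only colour refinement. Applied to coherent configurations, the same method gives $n/8+o(n)$, which improves the bound $3n/20+o(n)$ of Schneider and Schweitzer.

## 1. Introduction

The *Weisfeiler–Leman (WL) dimension* $\dim(G)$ of a graph $G$ is the least $k$ such that the $k$-dimensional Weisfeiler–Leman algorithm ($k$-WL) distinguishes $G$ from every non-isomorphic graph. Graphs may be vertex-coloured, and logarithms are to base 2.

**Previous results.** Cai, Fürer and Immerman [3] showed that the dimension of an $n$-vertex graph can be linear in $n$. An upper bound of $(n+3)/2$ follows from work of Pikhurko, Veith and Verbitsky [7]. A thesis of Lutz, reported in [8], gives $\lceil n/3\rceil+2$. We know of two proofs that reach $n/4+o(n)$.

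- Kiefer and Neuen [6, Theorems 1.1 and 5.1] prove this bound for a parameter they call the *2-WL depth*, and deduce it for the dimension. They eliminate twins and then carry out a long case analysis of 2-WL colourings, using Babai's results on strongly regular graphs and primitive coherent configurations [1, 2].
- Schneider and Schweitzer [8] prove $3n/20+o(n)$, to our knowledge the best bound so far. Their proof is longer still and includes an exhaustive analysis of colour classes of size at most 7. They also give the lower bound $0.0105n-o(n)$.

**Our results.** The main contribution is a short proof of the following theorem. Here $\delta$ is the *1-WL depth* of [6], defined in Section 2.

**Theorem 1.** *Every coloured graph $G$ with $n\ge2$ vertices satisfies*
$$\dim(G)\le\delta(G)+2\le \frac n4+O\big(n^{3/4}\log^{1/4}n\big).$$

This contains the main theorem of [6]. It also strengthens their depth bound, since it needs only 1-WL in place of 2-WL. The proof occupies Sections 2 and 3. Its only external input is the standard equivalence between WL and counting logic.

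Section 4, which is not needed for Theorem 1, extends the argument to give a new bound.

**Theorem 2.** *Every coloured graph $G$ with $n\ge2$ vertices satisfies*
$$\dim(G)\le \frac n8+O\big(n^{2/3}\log^{1/3}n\big).$$

**Idea and credit.** We individualize a vertex whenever this creates four new colour classes or cuts a class into two large parts. When neither is possible, the classes are small and are arranged in a path or cycle, so repeated halving finishes the job.

The notion of depth, the counting of classes, and Step 1 in Section 2 come from [6]. Step 2 is a form of Zemlyachenko's degree reduction [9]. Potential functions, reduction of class sizes at sublinear cost, and a final appeal to small treewidth all appear in [8]. The simplification comes from a potential that handles both kinds of progress at once, and from the ball argument in Step 3. Together with halving, these replace the case analysis of [6].

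## 2. The proof of Theorem 1

A *coloured graph* is a nonempty finite simple graph with a partition $\pi$ of its vertex set into colour *classes*. The partition is *equitable* if, for all classes $C$ and $D$, all vertices of $C$ have the same number of neighbours in $D$. Consider four moves.

- **Refine:** replace $\pi$ by its coarsest equitable refinement. This is colour refinement, or 1-WL.
- **Flip:** complement the edges between two classes, or inside one class.
- **Split:** pass to the connected components, with their inherited colours, and continue separately in each.
- **Individualize:** give one vertex a new colour.

The *depth* $\delta(G)$ is the least $h$ such that finitely many moves reduce $G$ to single vertices with at most $h$ individualizations along each branch. The following lemma is from [6]. We include its routine proof in Section 3.

**Lemma 3.** $\dim(G)\le\delta(G)+2$.

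Graphs made of small sets arranged in a path or cycle have small depth.

**Lemma 4.** *Let $G$ be a coloured graph with at most $n$ vertices. Suppose its vertex set is partitioned into sets $V_1,\dots,V_m$ of size at most $s$, and every edge lies within some $V_i\cup V_{i+1}$ (indices modulo $m$). Then $\delta(G)\le s(2+\log n)$.*

*Proof.* One individualization suffices to isolate a vertex $v$ without changing any other edge. Indeed, after we individualize $v$ and refine, its neighbourhood is a union of classes, and we flip between $\{v\}$ and each of these.

Isolate the vertices of $V_m$ and split. The remaining sets are arranged in a path. If a component lies within $\ell$ consecutive sets of this path, isolate its vertices in a middle set and split again. Every resulting nontrivial component lies within at most $\ell/2$ consecutive sets. After at most $1+\log n$ such rounds only single vertices remain. ∎

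For a partition $\pi$ of a set $V$ and an integer $t\ge1$, put
$$P_t(\pi)=\sum_{C\in\pi}\max(|C|-t,\,0)=|V|-\sum_{C\in\pi}\min(|C|,\,t).$$
This quantity never increases when we refine $\pi$ or restrict it to a subset. It drops by $t$ when a class is cut into two parts that both have size at least $t$. Note that $P_1(\pi)=|V|-|\pi|$.

**Proof of Theorem 1.** Fix integers $n\ge2$ and $d\ge1$, and set
$$\Phi(\pi)=\frac{P_1(\pi)}4+\frac{P_d(\pi)}d,\qquad s=7(3d)^3 .$$
We claim that every coloured graph $G$ with at most $n$ vertices and with partition $\pi$ satisfies
$$\delta(G)\le\Phi(\pi)+s(2+\log n).$$
Since $\Phi(\pi)\le n/4+n/d$, the theorem then follows by taking $d=\lceil(n/\log n)^{1/4}\rceil$.

Suppose the claim fails. Choose a counterexample with the fewest vertices, then the most classes, then the fewest edges. Splitting, refining and flipping are free and do not increase $\Phi$. So $G$ is connected, $\pi$ is equitable, and no flip reduces the number of edges. The last two facts imply that
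$$\text{each vertex is adjacent to at most half of the vertices of each class.}\tag{1}$$

Let $\pi_v$ be the partition obtained by individualizing $v$ and refining. For every vertex $v$,
$$\Phi(\pi)-\Phi(\pi_v)<1,\qquad\text{and in particular}\qquad|\pi_v|\le|\pi|+3.\tag{2}$$
Otherwise $\pi_v$ has more classes than $\pi$, so the claim holds for it, and the drop in $\Phi$ pays for the individualization.

Every ball around $v$ is a union of classes of $\pi_v$. This follows by induction on the radius, because $\{v\}$ is a class and $\pi_v$ is equitable.

Let $Q$ be the graph on the classes of $\pi$ in which two distinct classes are adjacent if an edge of $G$ joins them.

*Step 1: $Q$ is a path or a cycle.* Suppose a class $C$ has three neighbours in $Q$, and let $v\in C$. In each of these three classes, $v$ has a neighbour by equitability and a non-neighbour by (1). Applying (1) to a neighbour of $v$ gives $|C|\ge2$. So $\pi_v$ cuts four classes, contradicting (2). Thus the connected graph $Q$ has maximum degree at most 2.

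*Step 2: all degrees in $G$ are less than $3d$.* Suppose $v$ has at least $d$ neighbours in a class $D$. By (1), both $D\cap N(v)$ and $D\setminus N(v)$ have size at least $d$. Hence $P_d(\pi)-P_d(\pi_v)\ge d$, contradicting (2). By Step 1, $v$ has neighbours in at most three classes, counting its own.

*Step 3: every ball of radius 3 in $G$ contains a whole class of $\pi$.* Suppose the ball around $v$ does not. Then at least $|\pi|$ classes of $\pi_v$ lie outside the ball. Since $G$ is connected and extends beyond the ball, each of the distances $0,1,2,3$ from $v$ occurs. This gives four more classes of $\pi_v$ inside the ball, contradicting (2).

Now choose one representative vertex in each class, and fix a class $C$. By Step 3, every vertex of $C$ is within distance 3 of some representative. The class of that representative is within distance 3 of $C$ in $Q$, which leaves at most seven possibilities by Step 1. So seven balls of radius 3 cover $C$. By Step 2, each has at most $(3d)^3$ vertices, and hence $|C|\le s$.

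Lemma 4 now gives $\delta(G)\le s(2+\log n)$, so $G$ is not a counterexample. ∎

## 3. Soundness of the moves

This section verifies standard facts. Let $\mathsf C^k$ be first-order logic with counting quantifiers $\exists^{\ge j}$ and $k$ reusable variables. We use the following theorem [3, 5]: *$k$-WL distinguishes two coloured graphs if and only if some $\mathsf C^{k+1}$ sentence does.*

A *structure* is a nonempty finite vertex set with finitely many named unary and binary relations. A coloured graph is a structure whose unary relations are its classes. Let $w(A)$ be the least $k\ge3$ such that a $\mathsf C^k$ sentence defines the structure $A$ up to isomorphism. Then $\dim(G)\le w(G)-1$.

The *underlying graph* of $A$ joins distinct vertices $u,v$ if $(u,v)$ or $(v,u)$ lies in a binary relation. The *components* of $A$ are the substructures induced on the components of this graph. We write $A_v$ for $A$ with the additional unary relation $\{v\}$.

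**Lemma 5.**

(a) $w(A)\le w(A_v)+1$.

(b) *If $A$ and $B$ have the same vertex set and the relations of each are $\mathsf C^3$-definable in the other, then $w(A)=w(B)$.*

(c) *$w(A)\le\max_K w(K)$, where $K$ ranges over the components of $A$.*

*Proof.* (a) In a sentence defining $A_v$, replace each atom "$x\in\{v\}$" by $x=z$, where $z$ is one new variable. Then prefix $\exists z$.

(b) Write the two systems of definitions as $B=F(A)$ and $A=H(B)$. The conditions $F(A')\cong B$ and $H(F(A'))=A'$ together hold exactly when $A'\cong A$. We express them by substituting definitions for atoms. Atoms have at most two variables, so by reusing variables we need only $w(B)$ of them. Hence $w(A)\le w(B)$, and the converse is symmetric.

(c) Let $A$ have $n$ vertices and let $k=\max_K w(K)$. Three variables suffice to express $x\sim y$, meaning that $x$ and $y$ are at distance at most $n$. In an $n$-vertex structure this says that they lie in the same component.

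We can restrict a $\mathsf C^k$ formula $\psi$ to a component without extra variables. Let $S$ be a nonempty subset of the $k$ variables that contains the free variables of $\psi$. We construct a formula $\psi^S$, with free variables in $S$, which says that $\psi$ holds in a component whenever the values of $S$ all lie in that component. Atoms and Boolean connectives are unchanged. For $\psi=\exists^{\ge j}y\,\theta$, put
$$\psi^S=\begin{cases}\exists^{\ge j}y\,\big(x\sim y\wedge\theta^{S\cup\{y\}}\big)&\text{for some }x\in S\setminus\{y\},\text{ if there is one},\\ \exists x\,\big(x=y\wedge\psi^{\{x\}}\big)&\text{for some }x\ne y,\text{ if }S=\{y\}.\end{cases}$$

So a $\mathsf C^k$ sentence can state that there are $n$ vertices and, for each $K$, how many of them lie in components isomorphic to $K$. This sentence defines $A$. ∎

**Proof of Lemma 3.** By (b), flips preserve $w$. So does refining, since the classes of each round of colour refinement are defined from the previous ones by counting neighbours. Splitting is covered by (c), and an individualization costs at most one variable by (a) and (b). A single vertex has $w=3$. Induction on the tree of moves gives $w(G)\le\delta(G)+3$. ∎

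This completes the proof of Theorem 1.

## 4. From n/4 to n/8

We now use $P_2$ in place of $P_1$. A cut then gains 2 instead of 1, unless it cuts off a single vertex. In a coherent configuration, a class in which an outside vertex singles out one element can simply be deleted.

### Coherent structures

A structure on $V$ is *coherent* if its unary relations (*fibres*) partition $V$, its binary relations (*basis relations*) partition $V^2$, and the following hold.

- The diagonal of each fibre is a basis relation, and so is the transpose of each basis relation.
- For all basis relations $R$ and $S$, the number of $z$ with $(x,z)\in R$ and $(z,y)\in S$ depends only on the basis relation containing $(x,y)$.

It follows that each basis relation lies in $X\times Y$ for some fibres $X,Y$, and is *biregular* there: its 0/1 matrix has constant row sums and constant column sums. Also, a composition of unions of basis relations is a union of basis relations.

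Every structure $A$ has a *coherent closure*. It is obtained by colouring pairs by their atomic types and repeatedly refining by the counts above; this is 2-WL. Each round is $\mathsf C^3$-definable, so by Lemma 5(b) the closure has the same value of $w$ as $A$. Let $\pi(A)$ be the partition into the fibres of the closure.

Deleting redundant fibres, as in the next lemma, is a technique of [4] and [8].

**Lemma 6.** *Let $X\ne Y$ be fibres of a coherent structure $A$. If some basis relation is the graph of a function $f\colon X\to Y$, then $w(A)\le w(A-Y)$.*

*Proof.* By biregularity $f$ is onto. Put $U=V\setminus Y$, and let $R$ be a basis relation or equality. The relations
$$\{(x,u)\in X\times U:(f(x),u)\in R\},\qquad\{(u,x)\in U\times X:(u,f(x))\in R\},$$
$$\{(x,x')\in X\times X:(f(x),f(x'))\in R\}$$
arise by composition, so they are unions of basis relations inside $U^2$.

Take a sentence defining $A-Y$ and restrict its quantifiers to the complement of $Y$. Add $\mathsf C^3$ sentences saying that the fibres are nonempty and disjoint, that $f$ is a function from $X$ onto $Y$, and that each displayed relation equals the appropriate union.

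For any model $A'$ there is an isomorphism $h\colon A-Y\to A'-Y'$. Extend it by $h(f(x))=f'(h(x))$. The case where $R$ is equality shows that the extension is well defined and bijective. The other cases show that it is an isomorphism. ∎

Call distinct fibres $X,Y$ *linked* if $X\times Y$ contains more than one basis relation. The next proof uses the matrix identity familiar from Fisher's inequality.

**Lemma 7.** *Suppose $X\times X$ consists of exactly two basis relations. If $X$ is linked to distinct fibres $Y$ and $Z$, then $Y$ and $Z$ are linked.*

*Proof.* Let $M$ and $L$ be the 0/1 matrices of basis relations in $Y\times X$ and $X\times Z$, respectively. Both have constant column sums, and every row of each contains a 0 and a 1.

By coherence $M^{\mathsf T}M=aI+bJ$, where $J$ is the all-ones matrix. The squared distance between any two columns of $M$ is $2a$. The columns are not all equal, so $a\neq0$.

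If $Y$ and $Z$ were not linked, $ML$ would be a constant matrix by coherence. Then $aL=M^{\mathsf T}(ML)-bJL$ would also be constant, a contradiction. ∎

### Proof of Theorem 2

Fix integers $n\ge2$ and $d\ge1$, and set
$$\Psi(\pi)=\frac{P_2(\pi)}8+\frac{P_d(\pi)}d,\qquad s=2(15d)^2 .$$
We claim that every structure $A$ with at most $n$ vertices satisfies
$$w(A)\le\Psi(\pi(A))+s(2+\log n)+3 .$$
Since $\Psi\le n/8+n/d$, the theorem then follows by taking $d=\lceil(n/\log n)^{1/3}\rceil$.

Suppose the claim fails. Choose a counterexample with the fewest vertices, and then with the most parts in $\pi=\pi(A)$. We may assume that $A$ is coherent.

The *cells* of a vertex $v$ are the nonempty sets $vR=\{u:(v,u)\in R\}$, where $R$ is a basis relation. They form a partition $\sigma_v$ that refines $\pi$ and is refined by $\pi(A_v)$. As in (2), minimality and Lemma 5(a) give $\Psi(\pi)-\Psi(\sigma_v)<1$. Therefore
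$$P_2(\pi)-P_2(\sigma_v)\le7,\tag{3}$$
$$\text{a cell containing at most half of its fibre has fewer than }d\text{ vertices.}\tag{4}$$
Each fibre $Y$ contributes to the left side of (3) the nonnegative amount
$$\sum_{c\in\sigma_v,\ c\subseteq Y}\min(|c|,2)-\min(|Y|,2).$$

Let $Q$ be the graph on the fibres in which linked fibres are adjacent.

*Step 1: each component of $Q$ is a path, a cycle or $K_4$.* Every cell of a vertex outside that vertex's own fibre has size at least 2. Otherwise, by biregularity, Lemma 6 would apply and give a smaller counterexample. So for $v$ in a fibre $X$, each fibre linked to $X$ contributes at least 2 to (3). Hence $X$ has at most three neighbours in $Q$.

Suppose it has three. Then $X$ itself contributes at most 1. Also $|X|\ge4$, since a vertex of a linked fibre has at least two cells in $X$. If $X\setminus\{v\}$ contained two or more cells of $v$, then $X$ would contribute at least $1+3-2=2$. So $X\setminus\{v\}$ is a single cell, and $X\times X$ consists of two basis relations. By Lemma 7, $X$ and its neighbours form a $K_4$. This is a whole component, because $Q$ has maximum degree at most 3.

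*Step 2: passing to a connected structure of small degree.* Call a basis relation $R\subseteq X\times Y$ *dominant* if $|R|>|X||Y|/2$. This property is preserved by transposition. By biregularity, it means that $vR$ contains more than half of $Y$ for each $v\in X$.

Let $B$ be $A$ with the dominant relations forgotten and the fibres kept. Each forgotten relation is the complement in $X\times Y$ of the remaining ones, so $w(B)=w(A)$ by Lemma 5(b). By Lemma 5(c) and minimality, the underlying graph $\Gamma$ of $B$ is connected. Distinct fibres joined by an edge of $\Gamma$ are linked, so $Q$ is connected too.

The $\Gamma$-neighbours of $v$ lie in its own fibre and the at most three fibres linked to it. A fibre with $r$ cells contributes at least $r-2$ to (3), so these fibres contain at most $7+4\cdot2=15$ cells of $v$. By (4), all degrees in $\Gamma$ are less than $15d$.

*Step 3: every fibre $Y$ has size at most $s$.* Let $y\in Y$. If no vertex is at distance exactly 2 from $y$ in $\Gamma$, then $|V|\le15d$ by connectivity. Otherwise let $v$ be such a vertex. Since $v$ and $y$ are distinct and non-adjacent, the cell of $v$ containing $y$ comprises more than half of $Y$. By coherence, every vertex of this cell has a common $\Gamma$-neighbour with $v$. Hence $|Y|/2<(15d)^2$.

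*Step 4: halving.* In any structure, a vertex $v$ can be isolated at the cost of one variable. Add the unary relation $\{v\}$, and for each binary relation $R$ add the unary relations $vR$ and $vR^{\mathsf T}$. Then remove all pairs containing $v$ from the binary relations. By Lemma 5(a) and (b), this lowers $w$ by at most 1. By Lemma 5(c), the proof of Lemma 4 therefore applies to structures, with $w-3$ in place of $\delta$.

If $Q$ is a path or a cycle, we obtain $w(B)\le s(2+\log n)+3$. If $Q=K_4$, then $n\ge4$, and isolating all of the at most $4s$ vertices gives the same bound. So $A$ is not a counterexample. ∎

## References

1. L. Babai, On the complexity of canonical labeling of strongly regular graphs, *SIAM J. Comput.* 9 (1980), 212–216.
2. L. Babai, On the order of uniprimitive permutation groups, *Ann. of Math.* 113 (1981), 553–568.
3. J.-Y. Cai, M. Fürer and N. Immerman, An optimal lower bound on the number of variables for graph identification, *Combinatorica* 12 (1992), 389–410.
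4. F. Fuhlbrück, J. Köbler and O. Verbitsky, Identifiability of graphs with small color classes by the Weisfeiler–Leman algorithm, *SIAM J. Discrete Math.* 35 (2021); arXiv:1907.02892.
5. N. Immerman and E. Lander, Describing graphs: a first-order approach to graph canonization, in *Complexity Theory Retrospective*, Springer, 1990, 59–81.
6. S. Kiefer and D. Neuen, Bounding the Weisfeiler–Leman dimension via a depth analysis of I/R-trees, *LICS 2024*; arXiv:2402.03274.
7. O. Pikhurko, H. Veith and O. Verbitsky, The first order definability of graphs: upper bounds for quantifier depth, *Discrete Appl. Math.* 154 (2006), 2511–2529.
8. T. Schneider and P. Schweitzer, An upper bound on the Weisfeiler–Leman dimension, *ICALP 2025*, LIPIcs 334, article 129; arXiv:2403.12581.
9. V. N. Zemlyachenko, N. M. Korneenko and R. I. Tyshkevich, Graph isomorphism problem, *J. Soviet Math.* 29 (1985), 1426–1481.
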